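\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\title{Thermal Normal Fluid in Helium Layers and Doped Droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The normal fluid produced by thermal excitations around a linear impurity in $^4$He is analyzed with path integrals. We derive a non-negative local normal density that integrates to the exact moment of inertia, and lower bounds on that moment which add over disjoint regions. For any smooth, superstable, short-range interaction and any density, we then prove that the normal fraction is at least a constant times $T^3$ in a flat or cylindrical film and $T^4$ in bulk, uniformly in the size of the system.
\end{abstract}

\maketitle

The rotational spectrum of a molecule in a helium nanodroplet probes superfluidity on the scale of a few atomic layers \cite{grebenev}. Kwon and Whaley \cite{kw} described the first layer in terms of a local normal fluid. Draeger and Ceperley \cite{dc} resolved the path integral area estimator in space, and found numerically that the cylindrical layer around (HCN)$_3$ has a thermal normal component which behaves like that of a two-dimensional film. Kwon \emph{et al.}\ \cite{kpw} modified the estimator so that it reproduces the moment of inertia. Both estimators are cross correlations of a local area with the total area, and neither has a definite sign by construction.

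Thermal depletion has been hard to establish from the Hamiltonian. Leggett's bound \cite{leggett,perez} gives no normal fluid when the density is uniform along the flow, as it is for rotation about the molecular axis. Landau's $T^{d+1}$ law in $d$ dimensions \cite{landau}, and its extension by Berger \emph{et al.}\ \cite{berger}, start from an assumed phonon or hydrodynamic description. S\"ut\H{o} \cite{suto} has proved that the total momentum has Gaussian fluctuations of order $\sqrt N$ in one dimension. In two or three dimensions we know of no earlier proof that a strongly interacting Bose liquid keeps a nonzero normal fraction at low $T>0$ in the thermodynamic limit.

In this paper, a local normal density is constructed which is non-negative and also obeys the moment of inertia sum rule. We then show that lower bounds on the thermal normal fluid can be obtained region by region and added. The main result, Eq.~(\ref{main}), is Landau's power law as a lower bound, with the two-dimensional exponent for a layer coating a cylinder. Nothing is assumed about quasiparticles, weak coupling, condensation or the decay of correlations.

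Consider $N$ bosons with $H=-\lambda\sum_i\nabla_i^2+V$ and $V=\sum_iU({\bf r}_i)+\sum_{i<j}v(r_{ij})$, where $\hbar=k_B=1$ and $\lambda=1/2m$. The potential $U$ describes the molecule and a container and is symmetric about the $z$ axis. Both $U$ and $v$ are smooth, with bounded second derivatives. Let $\sigma_s(R,R')>0$ be the Bose-symmetrized kernel of $e^{-sH}$, $Z$ the partition function at $\beta=1/T$, and $R_s$ the configuration at imaginary time $s$. Throughout, $t=\beta/2$. The gradient $\nabla$ and the rotation generator $\partial=\sum_i\partial/\partial\phi_i$ act on the first argument of a function of two configurations, and $\nabla'$ acts on the second.

Since $L_z$ commutes with $H$, the moment of inertia about the axis is $I=\beta\av{L_z^2}$. The normal fraction is $\rho_n/\rho=I/I_c$, with $I_c$ the classical moment; this is the quantity measured by the area estimator \cite{pc}. Writing $e^{-\beta H}=e^{-tH}e^{-tH}$ gives
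\begin{equation}
I=\frac{\beta}{Z}\int dR\,dR'\,(\partial\sigma_t)^2=\beta\av{\eta_t^2},
\qquad \eta_s=\partial\ln\sigma_s(R_0,R_s).
\label{fisher}
\end{equation}
Spreading the rotation uniformly along the path shows that $\lambda s\,\eta_s$ is the mean projected area swept out between times $0$ and $s$, given the end points.

To resolve Eq.~(\ref{fisher}) in space, note that $\sigma_s$ and $\partial\sigma_s$ obey the same Bloch equation in $R'$. As usual for a ratio of two solutions \cite{bgl}, $(d/ds+H)(\sigma_s\eta_s^2)=-2\lambda\sigma_s|\nabla'\eta_s|^2$, with $H$ acting on $R'$. Integrating against $\sigma_{\beta-s}/Z$ gives $d\av{\eta_s^2}/ds=-2\lambda\av{|\nabla'\eta_s|^2}$. At $s=\beta$ the end points coincide, and $\eta_\beta=\frac12\sum_i(\partial/\partial\phi_i)\ln\sigma_\beta(R,R)=0$. Hence the density defined by
\begin{equation}
m r_\perp^2\,\rho_n({\bf r})=2\lambda\beta\int_{t}^{\beta}ds\,
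\Big\langle\sum_i\delta({\bf r}-{\bf r}_i(s))\,|\nabla_i'\eta_s|^2\Big\rangle
\label{local}
\end{equation}
is non-negative and satisfies $\int d{\bf r}\,mr_\perp^2\rho_n=I$ exactly. It keeps the sum rule of Ref.~\cite{kpw}, and one region can no longer cancel another.

How small can the total be? We consider three geometries at a fixed density or coverage. The first is a periodic box with $U=0$ ($d=3$). The second is a film between parallel hard walls a fixed distance $\Delta$ apart ($d=2$). The third is a film between coaxial hard cylinders of radii $r_0\ge\Delta$ and $r_0+\Delta$, rotating about the axis ($d=2$). The films are periodic along the walls, and $U$ is any fixed smooth function of the distance from the inner wall. In the flat cases $\rho_n/\rho=\beta\av{P^2}/mN$, where $P$ is a component of the total momentum along a periodic direction. This is the winding number definition \cite{pc}.

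We assume that $v$ and its first two derivatives are $O(r^{-6})$. We also assume that $v$ is superstable \cite{ruelle}, meaning that $\sum_{i<j}v\ge c_1\sum n^2-c_2N$ with $c_1>0$, where $n$ runs over the occupation numbers of unit cubes. Attractive wells are allowed, and every $v\ge0$ with $v(0)>0$ is superstable.

\emph{Theorem. Fix any temperature $T_0$ and velocity $c$, and let $\ell=c/T$. There is a constant $C>0$, independent of $T$ and of the size of the system, such that}
\begin{equation}
\frac{\rho_n}{\rho}\ \ge\ C\,T^{d+1}
\label{main}
\end{equation}
\emph{whenever $T\le T_0$ and every period, including the circumference $2\pi r_0$, is at least $5\ell$.}

The proof begins with an inequality that holds for the droplet as well. Let $X(R,R')=-X(R',R)$ be smooth and bounded, with bounded derivatives, and let it depend on the atoms through one-body sums $\sum_if({\bf r}_i)$. Then $\xi=\nabla X(R_0,R_t)$ has components $\xi_i=g({\bf r}_i(0))$, where the vector field $g$ depends on $R_0$ and $R_t$. The pair $(R_0,R_t)$ has distribution $\sigma_t^2/Z$, so $\av{\partial X}=-2\av{X\eta_t}$. The Schwarz inequality gives the Cram\'er--Rao bound
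\begin{equation}
\av{L_z^2}\ge\frac{\av{\partial X}^2}{4\av{X^2}} .
\label{cr}
\end{equation}
If $X$ is a sum of local terms, the numerator can be of order $N^2$. The difficulty is to show that the denominator is only of order $N$ in a fluid whose correlations are unknown. Antisymmetry makes this possible.

Slide both time slices around the path, and let $K(s)=\av{X(R_0,R_t)X(R_s,R_{t+s})}$. At $s=t$ the slices have changed places, so $K(0)=-K(t)=\av{X^2}$. The slice $R=R_s$ has weight $\sigma_s(R,R_0)\sigma_{t-s}(R,R_t)$, whose $s$ derivative is $\lambda\nabla\cdot(\sigma_{t-s}\nabla\sigma_s-\sigma_s\nabla\sigma_{t-s})$. The slice $R_{t+s}$ contributes equally to $K'$, because a time shift by $t$ reverses the sign of both factors $X$. We integrate by parts, use the Schwarz inequality and move the time origin to $s$:
\begin{equation}
|K'(s)|\le2\lambda\av{X^2}^{1/2}\av{(b^+_{t-s}-b^-_s)^2}^{1/2},
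\qquad b_u^\pm=\xi\cdot\nabla\ln\sigma_u(R_0,R_{\pm u}).
\end{equation}
Given $R_0$ and $R_t$, the two halves of the path are independent and identically distributed, which is the property underlying reflection positivity \cite{os}. Differentiating $\sigma_t=\sigma_u\sigma_{t-u}$ shows that every $b_u^\pm$ with $u\le t$ has the same conditional mean, $b_t\equiv b_t^\pm$. The means therefore cancel, and the last average equals ${\cal V}(s)+{\cal V}(t-s)$, where ${\cal V}(u)=\av{(b_u^+-b_t)^2}$. Integrating over $s$ and using $\int_0^tds\,[s(t-s)]^{-1/2}=\pi$,
\begin{equation}
\av{X^2}\le\lambda^2\Big(\int_0^tds\,\sqrt{{\cal V}(s)+{\cal V}(t-s)}\Big)^2
\le2\pi\lambda^2\int_0^tdu\,\sqrt{u(t-u)}\;{\cal V}(u).
\label{slide}
\end{equation}

To bound ${\cal V}$ we use a Bochner identity \cite{bgl}. For any weight $e^{-\Phi}$, two integrations by parts give $\av{(\nabla\cdot\xi-\xi\cdot\nabla\Phi)^2}=\av{\sum_{\mu\nu}\nabla_\mu\xi_\nu\nabla_\nu\xi_\mu+\xi\cdot\Phi''\xi}$. Apply this to $R_0$ at fixed $R_{\pm u}$ and $R_t$, with $e^{-\Phi}=\sigma_u(R_0,R_u)\sigma_u(R_0,R_{-u})$. The left side is $\av{(\nabla\cdot\xi+b_u^++b_u^-)^2}$. By the same conditional independence,
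\begin{equation}
2{\cal V}(u)+\av{(\nabla\cdot\xi+2b_t)^2}
\le\av{\|\nabla\xi\|^2}-2\av{\xi\cdot[\nabla\nabla\ln\sigma_u(R_0,R_u)]\,\xi},
\label{bochner}
\end{equation}
where $\|\nabla\xi\|^2=\sum_{\mu\nu}(\nabla_\mu\xi_\nu)^2$.

The last term is estimated by deforming the paths in two opposite directions, as in arguments of the Mermin--Wagner type \cite{fp}. Hold the field $g$ fixed. Set $g_i(\tau)=g({\bf r}_i(\tau))$ for $\tau\ge0$ and $g_i(\tau)=\xi_i$ for $\tau<0$. For $0\le\tau\le u$, displace path $i$ by $\pm\epsilon h_i(\tau)$, with
\begin{equation}
h_i(\tau)=\Big(1-\frac{\tau}{u}\Big)\int_0^{\tau_0}\frac{ds}{\tau_0}\,g_i(\tau-s).
\end{equation}
Here $\tau_0$ is a fixed microscopic time. The average, reminiscent of the centroid virial estimator \cite{hbb}, makes $h_i$ differentiable while neighboring atoms still move nearly together.

This deformation shifts $R_0$ by $\pm\epsilon\xi$ and preserves $R_u$, the permutation and the windings. In the discretized path integral each slice is displaced by a function of earlier slices, so the Jacobian is one. If $S$ and $S_\pm$ are the original and deformed actions, Jensen's inequality gives
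\[
\sigma_u(R_0+\epsilon\xi,R_u)\,\sigma_u(R_0-\epsilon\xi,R_u)
\ge\sigma_u(R_0,R_u)^2\exp\big[-\av{S_++S_--2S}_{R_0,R_u}\big].
\]
At zero time step the second difference of the action is $\epsilon^2\int_0^ud\tau\,(|\dot h|^2/2\lambda+h\cdot V''h)+o(\epsilon^2)$. Let $\epsilon\to0$, and use convexity to take the average over $s$ outside the squares. We obtain $-\av{\xi\cdot[\nabla\nabla\ln\sigma_u]\xi}\le Q(u)$, where
\begin{align}
Q(u)=\int_0^ud\tau\int_0^{\tau_0}\frac{ds}{\tau_0}\Big\langle
&\sum_i\Big[\frac{|g_i(\tau-s)|^2}{\lambda u^2}
+\frac{|g_i(\tau)-g_i(\tau-\tau_0)|^2}{\lambda\tau_0^2}
+g_i(\tau-s)\cdot|U_i''|\,g_i(\tau-s)\Big]\nonumber\\
&+\sum_{i<j}\|v_{ij}''\|\,|g_i(\tau-s)-g_j(\tau-s)|^2\Big\rangle .
\label{Q}
\end{align}
The Hessians are evaluated at time $\tau$, and $|U''|$ is the matrix absolute value. Thus the left side of Eq.~(\ref{bochner}) is at most
\[
J(u)=\av{\|\nabla\xi\|^2}+2Q(u).
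\]
This step holds for any $\xi$ of the form $\xi_i=g({\bf r}_i)$, whether or not it comes from an antisymmetric $X$. Combining it with Eq.~(\ref{slide}),
\begin{equation}
\av{X^2}\le{\cal E}[X]\equiv\pi\lambda^2\int_0^tdu\,\sqrt{u(t-u)}\;J(u).
\label{var}
\end{equation}

No correlation between distant parts of $X$ appears in ${\cal E}$. Suppose that $X=\sum_\alpha c_\alpha X_\alpha$, where the $X_\alpha$ are built from the density in disjoint regions, such as segments of the solvation layers. Then $\nabla\xi$ is block diagonal, and each term of Eq.~(\ref{Q}) samples $g$ at no more than two points. Hence ${\cal E}[X]\le2\sum_\alpha c_\alpha^2{\cal E}[X_\alpha]$. Optimizing the $c_\alpha$ in Eq.~(\ref{cr}) gives
\begin{equation}
I\ \ge\ \sum_\alpha\frac{\beta\av{\partial X_\alpha}^2}{8\,{\cal E}[X_\alpha]} .
\label{add}
\end{equation}
Each region thus guarantees a share of the moment of inertia, however often its atoms exchange with the rest of the droplet.

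We now turn to the geometries of the theorem. Let $x_i$ denote the $d$ periodic coordinates of atom $i$, $|x|$ the minimum image distance, and $\Omega\propto N$ the area or volume. Only these coordinates will be displaced, so the walls are respected and $U''$ drops out. Equation~(\ref{cr}) holds with $P$ in place of $L_z$ and with $\partial$ generating translations along the first axis, $\hat e$.

On the cylinder we take $x=(r_0\phi,z)$ and $P=L_z/r_0$, so that $\rho_n/\rho\ge\beta\av{P^2}/4mN$. In these coordinates the gradient has components $\xi_i={\rm diag}(r_0^2/r_{\perp i}^2,1)\,\partial X/\partial x_i$. The volume element does not depend on $x$, so Eqs.~(\ref{slide}) and (\ref{bochner}) are unchanged. Since $r_\perp\le2r_0$, the second difference of the kinetic action is at most four times its flat value. We multiply $Q$ by four and read $v''$ as the Hessian with respect to $x_{ij}=x_i-x_j$. The three cases can then be treated together.

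Choose units with $\lambda=1$ and $T_0=1/2$, and set $\tau_0=1$. The symbol $\lesssim$ will omit constants that do not depend on $T$ or the size of the system. In particular $\beta$, $t$ and $\ell$ are comparable, and $\ell\gtrsim1$.

First we need bounds on the crowding of atoms. Convexity of $\ln Z(\beta)$ gives $\av H\le\ln Z(1)-\ln Z(2)$ for $\beta\ge2$. Stability and comparison with the ideal Bose gas give $\ln Z(1)\lesssim N$. A product trial state, uniform in $x$, gives $-\ln Z(2)\lesssim N$. Superstability carries over to periodic boxes by repeating the configuration. Together with translation invariance, it implies $\av{n^2}\lesssim1$ for the number of atoms with $x$ in any unit cell. Let $W(x)=(1+|x|)^{-6}$, so that $\|v''_{ij}\|\lesssim W(x_{ij})$, and let $w_i=\sum_jW(x_{ij})\ge1$, with $j=i$ included. Summing over pairs of cells,
\begin{equation}
\av{w_i}\lesssim1,\qquad \Big\langle\sum_jW(x_{ij})|x_{ij}|^2\Big\rangle\lesssim1 .
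\label{crowd}
\end{equation}

We also need to know that crowded atoms do not move far in a short time:
\begin{equation}
\av{w_i(R_0)\,|x_i(s)-x_i(0)|^2}\lesssim1,\qquad |s|\le1 .
\label{move}
\end{equation}
By time reversal we may take $s>0$. Let ${\cal A}$ and ${\cal B}$ be sets of labeled configurations, a distance $\delta$ apart, with probabilities $p_{\cal A}$ and $p_{\cal B}$. Following the labels along the paths, the probability that $R_0\in{\cal A}$ and $R_s\in{\cal B}$ is $F_{\cal AB}(s)$, where
\[
F_{\cal AB}(\zeta)=Z^{-1}\,{\rm Tr}\big[\Pi\,e^{-(\beta-\zeta)H}1_{\cal B}\,e^{-\zeta H}1_{\cal A}\big]
\]
and $\Pi$ is the Bose projector. In the strip $0\le{\rm Re}\,\zeta\le\beta$, an eigenfunction expansion and the Schwarz inequality give $|F_{\cal AB}(\zeta)|^2\le F_{\cal AA}({\rm Re}\,\zeta)F_{\cal BB}({\rm Re}\,\zeta)\le p_{\cal A}p_{\cal B}$.

Add a constant to $H$ so that $H\ge0$, which does not change $F$. The Davies--Gaffney estimate for Schr\"odinger operators at complex time states that $\|1_{\cal B}e^{-\zeta H}1_{\cal A}\|\le|e^{-\delta^2/4\zeta}|$ for ${\rm Re}\,\zeta>0$ (Theorem 3.3 and Proposition 2.2 of Ref.~\cite{cs}). Hence $F_{\cal AB}(\zeta)e^{\delta^2/4\zeta}$ is bounded for ${\rm Re}\,\zeta\le\beta/2$, and it is plainly bounded in the rest of the strip. On the two edges its modulus is at most $\sqrt{p_{\cal A}p_{\cal B}}\,e^{\delta^2/4\beta}$. The Phragm\'en--Lindel\"of principle, used as in Ref.~\cite{cs}, extends this bound to the interior. For $s\le1$ and $\beta\ge2$ it yields
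\[
F_{\cal AB}(s)\le\sqrt{p_{\cal A}p_{\cal B}}\;e^{-\delta^2/8}.
\]
Now divide configurations into sets on which $k\le\ln w_i<k+1$ and $x_i$ lies in a cell $y$ of side of order one, with probabilities $p_{ky}$. The functions $\ln w_i$ and $x_i$ have Lipschitz constants independent of $N$. Two such sets therefore satisfy $1+\delta\gtrsim|k-k'|+|y-y'|$. The left side of Eq.~(\ref{move}) is
\[
\lesssim\sum_{k,y,k',y'}(1+|y-y'|^2)\,e^{|k-k'|/2-\delta^2/8}\,\big(e^kp_{ky}+e^{k'}p_{k'y'}\big)
\lesssim\sum_{k,y}e^kp_{ky}\le\av{w_i},
\]
which proves Eq.~(\ref{move}).

These bounds control $Q$ for slowly varying fields. Suppose that $|g|\lesssim\gamma$ and $|g({\bf r})-g({\bf r}')|\lesssim\gamma(1+|x-x'|)/\ell$ for all $R_0$ and $R_t$. The factor $r_0^2/r_\perp^2$ on the cylinder is compatible with this, since it varies by at most $2\Delta/r_0\lesssim1/\ell$. In the pair term of Eq.~(\ref{Q}), the earlier separation of two atoms is at most $|x_{ij}(\tau)|$ plus their displacements over a time no longer than one. Equations~(\ref{crowd}) and (\ref{move}) then give
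\begin{equation}
Q(u)\lesssim N\gamma^2\Big(\frac1u+\frac{u}{\ell^2}\Big)\lesssim\frac{N\gamma^2}{u},\qquad u\le t .
\label{Qbound}
\end{equation}
If $g$ is a fixed field supported in a region of diameter $\lesssim\ell$, then $N$ may be replaced by $\ell^d$. Indeed, $Q$ is unchanged by translating $g$, and each term in it is nonzero for only a fraction $\lesssim\ell^d/\Omega$ of the translates.

Next we show that density patterns of size $\ell$ survive for half a period in imaginary time. Fix a smooth real function $f\not\equiv0$ supported in the unit ball, and define
\begin{equation}
n_y=\sum_if\Big(\frac{x_i-y}{\ell}\Big),\qquad B_y=e^{i\kappa n_y},\qquad\kappa=\ell^{(1-d)/2},\qquad
\Gamma(a)={\rm Re}\av{B_0^*(R_0)B_{a\hat e}(R_t)}.
\end{equation}
Let $D=B_0-B_{2\ell\hat e}$, $Y=n_0-n_{2\ell\hat e}$ and $q=\av{|D|^2}=2\av{1-\cos\kappa Y}$. The spectral weight of $D$ has total $q$ and, by the $f$-sum rule, first moment $\av{|\nabla D|^2}\lesssim\kappa^2\ell^{d-2}=1/\ell$. Jensen's inequality gives
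\begin{equation}
\Gamma(0)-\Gamma(2\ell)=\tfrac12\av{D^*(R_0)D(R_t)}\ge\frac q2\exp\big[-t\av{|\nabla D|^2}/q\big].
\label{jensen}
\end{equation}

Zero-point motion prevents $q$ from being small. To prove this, take $\xi=\nabla Y$ and $G=|\nabla Y|^2$. The two bumps do not overlap and the mean density is uniform, so $\av G\gtrsim\ell^{d-2}$. From $\av{n^2}\lesssim1$ we have $\av{G^2}^{1/2}\lesssim\ell^{d-2}$. Also $\av{\|\nabla\xi\|^2}\lesssim\ell^{d-4}$, so the local form of Eq.~(\ref{Qbound}), with $\gamma=1/\ell$, gives $J(t)\lesssim\ell^{d-3}$. Integration by parts gives
\[
\kappa\av G=\kappa\av{G\,(1-\cos\kappa Y)}-\av{(\nabla\cdot\xi+2b_t)\sin\kappa Y}
\le\sqrt q\,\Big[\kappa\av{G^2}^{1/2}+J(t)^{1/2}\Big].
\]
Here we used Eq.~(\ref{bochner}), and the fact that both $\sin^2\theta$ and $(1-\cos\theta)^2$ are at most $2(1-\cos\theta)$. The left side is $\gtrsim\ell^{(d-3)/2}$ and the bracket is $\lesssim\ell^{(d-3)/2}$. Hence $q\gtrsim1$, and Eq.~(\ref{jensen}) gives $\Gamma(0)-\Gamma(2\ell)\gtrsim1$. By the mean value theorem there is an $a$ with $|\Gamma'(a)|\gtrsim1/\ell$.

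With this value of $a$ we choose the antisymmetric function
\begin{equation}
X(R,R')={\rm Re}\int d^dy\,\big[B_y^*(R)B_{y+a\hat e}(R')-B_y^*(R')B_{y+a\hat e}(R)\big].
\end{equation}
Translating its first argument by $\epsilon\hat e$ changes its average to $\Omega[\Gamma(a+\epsilon)-\Gamma(a-\epsilon)]$. Therefore $|\av{\partial X}|=2\Omega|\Gamma'(a)|\gtrsim N/\ell$.

The corresponding field $g$ is an integral over $y$ of $\kappa\nabla f((x-y)/\ell)$, with coefficients of modulus at most two. So Eq.~(\ref{Qbound}) applies with $\gamma=\kappa\ell^{d-1}=\ell^{(d-1)/2}$. Differentiating $\nabla f$ contributes diagonal blocks of size $\lesssim\gamma/\ell$ to $\nabla\xi$. Differentiating the coefficients contributes blocks of size $\lesssim\kappa^2\ell^{d-2}=1/\ell$ for pairs with $|x_{ij}|\le2\ell$, and the mean number of such pairs is $\lesssim N\ell^d$. It follows that $\av{\|\nabla\xi\|^2}\lesssim N\ell^{d-2}$ and $J(u)\lesssim N\ell^{d-1}/u$. Equation~(\ref{var}) now gives $\av{X^2}\lesssim N\ell^d$, and Eq.~(\ref{cr}) gives
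\begin{equation}
\frac{\rho_n}{\rho}\gtrsim\frac{\beta\av{P^2}}{N}\gtrsim\frac{\beta}{N}\,\frac{(N/\ell)^2}{N\ell^d}\gtrsim T^{d+1}.
\end{equation}
This proves the theorem.

Since $T_0$ is arbitrary, the superfluid fraction in the thermodynamic limit is strictly less than one at every positive temperature. The exponents are those of Landau's theory, so they cannot be improved if that theory is correct. We have not proved a matching upper bound, and the constant $C$ is not Landau's coefficient. Singular cores must be rounded off at short distance for the proof to apply. Equations~(\ref{local}) and (\ref{add}) concern rotation about the symmetry axis, where the normal fluid is entirely thermal, and we do not claim that $\rho_n({\bf r})\le\rho({\bf r})$ at every point.

Comparing two time slices half a period apart has given a non-negative local normal density, an additive bound on the moment of inertia, and a proof of thermal depletion that is uniform in the size of the system. A film coating a cylinder has at least the $T^3$ depletion of a two-dimensional fluid, as long as the thermal length fits around it. For a layer as small as the one on (HCN)$_3$, which holds about thirty atoms \cite{dc}, the power law has no quantitative content. The statements that apply there are Eqs.~(\ref{local}), (\ref{cr}) and (\ref{add}), which hold for every $N$; their numerical evaluation is left open.

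\end{document}
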